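# Maximum likelihood for asymmetric spiked tensors: exact threshold, fluctuations and optimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seddik, Guillaud and Couillet derived formulas for the singular value and alignments of an asymmetric spiked Gaussian tensor, assuming that a suitable sequence of critical points exists. They conjectured that these formulas describe the maximum likelihood estimator above some threshold, and left that threshold open. We construct the critical points, prove the conjecture and give the threshold $\beta_c$ explicitly, for every order $d\ge3$ and all dimension ratios in $(0,1)$. We also find the limit laws. The largest singular value has Gumbel fluctuations below $\beta_c$ and Gaussian fluctuations above it, and the transition occurs in a window of width $N^{-1/2}$, where $N$ is the sum of the dimensions. Finally, the rescaled estimator is asymptotically Bayes optimal. The proofs rest on a finite-dimensional inequality, obtained from log-concavity, between the spiked model and pure noise.

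**Notations.** We set $N=\sum_{i=1}^dn_i$, $c_i=n_i/N$ and $\mathcal M=\mathbb S^{n_1-1}\times\cdots\times\mathbb S^{n_d-1}$. For $u\in\mathcal M$ and a tensor $T$, we write $u^\otimes=u^{(1)}\otimes\cdots\otimes u^{(d)}$, $T(u)=\langle T,u^\otimes\rangle$ and $\|T\|=\max_{\mathcal M}T(u)$. For $m\in\mathbb R^d$, $\chi(m)=\prod_im_i$. Euclidean norms are denoted $|\cdot|$, and $\Rightarrow$ is convergence in law. The positive constants $C$ and $\alpha$ do not depend on $N$ and may change from line to line. An event has *overwhelming probability* if it fails with probability at most $e^{-\alpha N}$ for large $N$.

## 1. Introduction

The asymmetric spiked tensor model is the observation

$$T=\beta\,x^\otimes+\frac1{\sqrt N}X,\qquad x\in\mathcal M,\tag{1}$$

where $X$ has i.i.d. $\mathcal N(0,1)$ entries and $\beta\ge0$ is the signal-to-noise ratio. The maximum likelihood (ML) estimator $u_*$ maximizes $T(u)$ over $\mathcal M$, and $\lambda_*=\|T\|$ is the largest singular value of $T$. The quality of a point $u$ is measured by its alignments $m_i=\langle u^{(i)},x^{(i)}\rangle$.

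For the symmetric version of (1), introduced by Montanari and Richard [2], Jagannath, Lopatto and Miolane [3] found the ML threshold and showed that the estimator is optimal. The expected number of critical points was studied in [4, 5]. Subag and Zeitouni [6] obtained the extremal process of the symmetric model without a spike.

Building on [7], Seddik, Guillaud and Couillet [1] studied (1) through a block random matrix. Their main result [1, Theorem 8] gives equations for the limiting singular value and alignments when $\beta$ exceeds a value $\beta_s$. It assumes a sequence of critical points whose alignments have positive limits and whose singular value converges to a point outside the limiting spectrum [1, Assumption 4]. They conjectured that the equations describe $u_*$ above some threshold $\beta_c$, and asked for its value.

Later progress has come from spin glass theory, where $X$ defines a non-convex multi-species model. At $\beta=0$, Dartois and McKenna [8] bounded $\lambda_*$ from above, and Bates and Sohn [9] proved the bound sharp for equal dimensions. Subag [10] computed the limit for all ratios, assuming that certain free energies converge. Chen and Mourrat [11] proved this convergence, with a variational formula for all multi-species spherical models; see also [12]. The limit of $\lambda_*$ at $\beta=0$ is therefore known. Formulas for the mutual information of asymmetric tensor models are also known [13, 14, 15]. These are all first-order results. To our knowledge, the ML threshold for general ratios, the existence assumption of [1], and the limit laws for the asymmetric model had not been settled.

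**Main Contributions.** For $s>0$, define

$$\gamma_i(s)=\frac{\sqrt{s^2+4c_i}-s}2,\quad q_i(s)=\sqrt{\frac s{s+\gamma_i}},\quad \Lambda(s)=s+\sum_i\gamma_i,\quad B(s)=\frac s{\prod_iq_i},\tag{2}$$

$$J(s)=\frac12\Big[s^2+\sum_ic_i\big(q_i^2+\log(1-q_i^2)\big)\Big].\tag{3}$$

The function $J$ has a unique positive zero $s_c$. We set

$$\beta_c=B(s_c),\qquad\lambda_c=\Lambda(s_c),\qquad\beta_s=\min_{s>0}B(s)<\beta_c .$$

For $\beta>\beta_s$, let $s(\beta)$ be the larger solution of $B(s)=\beta$. We prove that, almost surely,

$$\big(\lambda_*,\ |\langle u_*^{(i)},x^{(i)}\rangle|\big)\longrightarrow\begin{cases}(\lambda_c,\ 0),&\beta<\beta_c,\\ \big(\Lambda(s(\beta)),\ q_i(s(\beta))\big),&\beta>\beta_c.\end{cases}\tag{4}$$

The second line is the formula of [1], so (4) proves their conjecture and identifies the threshold (Theorem 3). We also obtain the following.

- For every $\beta>\beta_s$, the critical point postulated in [1] exists. It is a nondegenerate local maximum, is locally unique, and satisfies a central limit theorem (Theorem 2).
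- For $\beta<\beta_c$, the value $\lambda_*$ has a logarithmic correction and Gumbel fluctuations. For $\beta=\beta_c+\tau/\sqrt N$, the probability of recovery is a Gaussian distribution function of $\tau$, equal to $1/2$ at $\beta_c$ (Theorem 4).
- Under the uniform prior, no estimator of $x^\otimes$ asymptotically improves on the rescaled ML estimator (Theorem 5).

The main idea is that the tensors maximized at a given point, with a given value, form a convex set, on which the Kac–Rice weight is log-concave. Prékopa's theorem then compares the spiked model with pure noise (Theorem 1). This replaces both the second moment method and the Parisi formula, and we use none of the results of [8–15].

Section 2 recalls the tools. Section 3 states the results on the singular value and alignments, Section 4 treats optimality, and Section 5 discusses what remains open. The proofs are in Appendix A.

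## 2. Gaussian tools

### 2.1. Log-concavity

Prékopa's theorem [16] states that marginals of log-concave functions are log-concave. We use it as follows.

**Lemma 1.** *Let $W$ be a centered isotropic Gaussian vector in a Euclidean space $V$. Let $\mathcal G$ be a finite group of linear isometries of $V$ with no common nonzero fixed vector. If $h:V\times V\to[0,\infty)$ is log-concave and $h(gW,g\mu)=h(W,\mu)$ for all $g\in\mathcal G$, then $\mathbb Eh(W,\mu)\le\mathbb Eh(W,0)$ for every $\mu\in V$.*

*Proof.* The function $\mu\mapsto\mathbb Eh(W,\mu)$ is log-concave and constant on orbits. Every orbit has barycenter $0$. ∎

### 2.2. Gaussian calculations

We use the following standard facts; see [17] for Gaussian comparison and concentration.

- *Sudakov–Fernique inequality.* If two continuous Gaussian processes on a compact set have the same mean, the one whose increments have larger variances has the larger expected maximum.
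- *Concentration.* An $L$-Lipschitz function $F$ of a standard Gaussian vector satisfies $\mathbb Ee^{r(F-\mathbb EF)}\le e^{r^2L^2/2}$ for all real $r$.
- *Covariance identity.* For smooth $F_1,F_2$ in the Gaussian Sobolev space, and an independent copy $X'$ of $X$,
$$\operatorname{Cov}(F_1(X),F_2(X))=\int_0^1\mathbb E\big\langle\nabla F_1(X),\nabla F_2(rX+\sqrt{1-r^2}X')\big\rangle\,dr .$$

Also, $\|X\|\le C\sqrt N$ with overwhelming probability [1, Lemma 4].

## 3. The asymmetric rank-one spiked tensor model of order $d$

**Assumption 1 (Growth rate).** The order $d\ge3$ is fixed, $N\to\infty$, and each $c_i$ converges to a limit in $(0,1)$.

This is our only assumption. Deterministic quantities such as $\beta_c$ and $\lambda_c$ are computed from $c_i=n_i/N$, which matters for the fluctuations. They stand for their limits when they occur as a limit or in a condition such as $\beta>\beta_c$. The parameter $\beta$ is fixed unless stated otherwise.

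### 3.1. Tensor singular values and thresholds

A *critical point* is a critical point $u$ of $T(\cdot)$ on $\mathcal M$ with value $\lambda=T(u)>0$. It has $2^{d-1}$ sign changes with the same $u^\otimes$. The tensor $u_*^\otimes$ is almost surely unique, because it is a subgradient of the convex function $\|\cdot\|$, which is differentiable almost everywhere. We choose $u_*$ uniformly among its sign changes, and denote its vector of alignments by $m_*$.

Put

$$r_i=\frac{\gamma_i}{s+2\gamma_i},\qquad\Delta=1-\sum_ir_i,\qquad G(s)=\int_0^s\Lambda .$$

Direct calculation gives

$$\gamma_i(s+\gamma_i)=c_i,\quad s\gamma_i=c_iq_i^2,\quad1-q_i^2=\frac{\gamma_i^2}{c_i},\quad\gamma_i'=-r_i,\quad\frac{sq_i'}{q_i}=r_i,\quad\int_0^s\gamma_i=\frac{s\gamma_i-c_i\log(1-q_i^2)}2,\tag{5}$$

$$\Lambda'=\frac{sB'}B=\frac{J'}s=\Delta,\qquad J=s\Lambda-G=\frac12\Big[s\Lambda+\sum_ic_i\log(1-q_i^2)\Big].\tag{6}$$

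The function $\Delta$ increases strictly from $1-d/2<0$ to $1$. Let $s_0$ be its zero. Then $\Lambda$, $B$ and $J$ decrease on $(0,s_0)$ and increase to infinity on $(s_0,\infty)$. Since $J(0)=0$, the zero $s_c$ is unique and $s_c>s_0$. We have $\beta_s=B(s_0)$, and we put $\lambda_s=\Lambda(s_0)<\lambda_c$.

**Remark 1.** For $z=\Lambda(s)$ with $s>s_0$, the Stieltjes transforms of [1] are $g_i(z)=-\gamma_i(s)$, and $z+g(z)=s$. Their alignment $\sqrt{1-g_i^2/c_i}$ is $q_i(s)$, and their equation $f(z,\beta)=0$ is $B(s)=\beta$.

### 3.2. Associated random matrix model

Fix $u\in\mathcal M$. Let $V$ be the space of tensors orthogonal to $u^\otimes$ and to every tensor obtained by replacing one factor of $u^\otimes$. Then $u$ is a critical point with value $\lambda$ exactly when $T\in\lambda u^\otimes+V$.

For $W\in V$, let $\Phi(W)$ be the symmetric operator on the tangent space $\bigoplus_i(u^{(i)})^\perp$ with quadratic form

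$$v\longmapsto2\sum_{i<j}W(u^{(1)},\dots,v_i,\dots,v_j,\dots,u^{(d)}).$$

This is the block contraction matrix of [1], compressed to the tangent space. The Riemannian Hessian of $\lambda u^\otimes+W$ at $u$ is $\Phi(W)-\lambda$.

From now on, $W$ is the projection of $X/\sqrt N$ on $V$, and $\Phi=\Phi(W)$. Thus $\Phi$ has zero diagonal blocks of sizes $n_i-1$, and independent $\mathcal N(0,1/N)$ entries above them.

Write $x^{(i)}=m_iu^{(i)}+\sqrt{1-m_i^2}\,e_i$ with $e_i\perp u^{(i)}$. For a symmetric $d\times d$ matrix $P$, put $\hat P=\sum_{i,j}P_{ij}e_ie_j^\top$. The projection $\mu$ of $\beta x^\otimes$ on $V$ satisfies $\Phi(\mu)=\hat P$, with

$$P_{ii}=0,\qquad P_{ij}=\beta\sqrt{(1-m_i^2)(1-m_j^2)}\prod_{l\ne i,j}m_l .\tag{7}$$

The alignments of a uniform point of $\mathcal M$ have density

$$\varphi(m)=(1+o(1))\prod_i\sqrt{\frac{n_i}{2\pi}}\,(1-m_i^2)^{(n_i-3)/2}.$$

With $t=\beta\chi(m)$, define

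$$L_\beta(\lambda,m)=\exp\Big\{N\Big(\lambda t-\frac{t^2}2-\frac{\beta^2}2\sum_i(1-m_i^2)\prod_{j\ne i}m_j^2\Big)\Big\},$$

$$R_N(\lambda)=2^{1-d}\operatorname{vol}(\mathcal M)\Big(\frac N{2\pi}\Big)^{(N-d+1)/2}e^{-N\lambda^2/2}.$$

The next lemma is the Kac–Rice formula, used as in [4, 5, 8].

**Lemma 2.** *For measurable $F\ge0$, and with $u$ uniform on $\mathcal M$ on the right-hand side,*

$$\mathbb E\sum_{u\text{ critical}}F(u,T)=2^{d-1}\int_0^\infty R_N(\lambda)\,\mathbb E\Big[L_\beta(\lambda,m)\,|\det(\lambda-\Phi-\hat P)|\,F(u,\lambda u^\otimes+W+\mu)\Big]d\lambda .$$

*Proof.* See Appendix A.1.

We need two estimates on $\Phi$. In both, $P$ ranges over a bounded set of symmetric matrices.

**Lemma 3.** *Let $\delta>0$, let $s$ be bounded, and suppose $P\preceq\operatorname{diag}(s+\gamma_i(s))$. Then $\lambda_{\max}(\Phi+\hat P)\le\Lambda(s)+\delta$ with overwhelming probability, uniformly in $s$ and $P$.*

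*Proof.* See Appendix A.2.

**Lemma 4.** *Let $\lambda=\Lambda(s)$, with $s$ in a compact subset of $(s_0,\infty)$. Put*

$$Z=\mathbb E\det(\lambda-\Phi),\qquad w_P=\frac{\det(\lambda-\Phi-\hat P)}Z,\qquad D=\det\Big(\mathrm I_d-P\operatorname{diag}\frac1{s+\gamma_i}\Big).$$

*Then, uniformly in $s$ and $P$,*

$$\rho_N(\lambda):=R_N(\lambda)Z=(1+o(1))\sqrt N\,a(s)\,e^{-NJ(s)},\qquad a(s)=\frac{2^{1-d/2}}{\sqrt{2\pi\Delta}}\prod_i\sqrt{r_i},\tag{8}$$

$$\mathbb Ew_P^2\le C,\qquad\mathbb E|w_0|\to1,\qquad\mathbb E|w_P-Dw_0|\to0 .\tag{9}$$

*Proof.* See Appendix A.3.

### 3.3. Comparison with pure noise

Let $p_\beta(\lambda,m)$ be the density of $(\lambda_*,m_*)$. At $\beta=0$ it equals $p(\lambda)\varphi(m)$, where $p$ is the density of $\|X\|/\sqrt N$.

**Theorem 1.** *For all dimensions $n_i\ge2$ and all $\beta\ge0$,*

$$p_\beta(\lambda,m)\le p(\lambda)\,\varphi(m)\,L_\beta(\lambda,m).$$

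*Proof.* See Appendix A.4.

### 3.4. Asymptotic singular value and alignments

For $\beta>\beta_s$ and $s=s(\beta)$, define the window

$$\mathcal U_\varepsilon(\beta)=\{(\lambda,m):\ |\lambda-\Lambda(s)|<\varepsilon,\ |m_i-q_i(s)|<\varepsilon\text{ for all }i\}.$$

We say that a critical point lies in it if its value and alignments do.

**Theorem 2.** *Under Assumption 1, let $\beta>\beta_s$ and $s=s(\beta)$. For small enough $\varepsilon,\kappa>0$, the following holds with overwhelming probability: $T$ has a critical point $\bar u$ in $\mathcal U_\varepsilon(\beta)$, and the Hessian at every such point is $\preceq-\kappa$. With probability tending to one, $\bar u$ is the only critical point in $\mathcal U_\varepsilon(\beta)$.*

*Its value and alignments satisfy $\bar\lambda\to\Lambda(s)$ and $\bar m_i\to q_i(s)$ almost surely, and*

$$\sqrt N\Big(\bar\lambda-\Lambda(s),\ \Big(\log\frac{\bar m_i}{q_i(s)}\Big)_i\Big)\Rightarrow\Big(\zeta_0+s\sum_{j=1}^d\zeta_j,\ \Big(\zeta_i+\frac{r_i}\Delta\sum_{j=1}^d\zeta_j\Big)_i\Big).$$

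*Here $\zeta_0\sim\mathcal N(0,\Delta)$ and $\zeta_i\sim\mathcal N(0,\nu_i)$ are independent, with $\nu_i=r_i/(2s(s+\gamma_i))$. In particular,*

$$\sqrt N(\bar\lambda-\Lambda(s))\Rightarrow\mathcal N(0,\sigma^2(s)),\qquad\sigma^2(s)=1-\frac12\sum_i(1-q_i^2).$$

*The estimates are uniform for $\beta$ in compact subsets of $(\beta_s,\infty)$.*

*Proof.* See Appendix A.6.

By Lemma 3 with $P=0$, the limiting spectrum of $\Phi$ lies to the left of $\lambda_s<\Lambda(s)$. Hence $\bar u$ satisfies Assumption 4 of [1] for every $\beta>\beta_s$.

**Theorem 3.** *Under Assumption 1, the almost sure limits (4) hold. If $\beta>\beta_c$, then $u_*^\otimes=\bar u^\otimes$ with probability tending to one. For every $\beta\ge0$ and $\varepsilon>0$, with probability tending to one, at most one critical point up to signs has value above $\lambda_c+\varepsilon$.*

*Proof.* See Appendix A.8.

For $\beta_s<\beta<\beta_c$, the formulas of [1] therefore describe a local maximum that is not global.

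### 3.5. Fluctuations and the critical window

Above $\beta_c$, the fluctuations of the ML estimator are those of Theorem 2. The next theorem covers the remaining cases.

**Theorem 4.** *Suppose Assumption 1 holds.*

*(i) Let $0\le\beta<\beta_c$. The law of $(\lambda_*,m_*)$ is within $O(N^{1-d/2})$ in total variation of its law at $\beta=0$. For every real $y$,*

$$\mathbb P\Big(Ns_c(\lambda_*-\lambda_c)+\frac12\log N-\log\frac{a(s_c)}{s_c}\le y\Big)\longrightarrow\exp(-e^{-y}).$$

*The variables $\sqrt{n_i}\,m_{*,i}$ are asymptotically i.i.d. $\mathcal N(0,1)$ and independent of $\lambda_*$.*

*(ii) Let $\beta=\beta_c+\tau/\sqrt N$ with $\tau\in\mathbb R$, and let $\xi\sim\mathcal N\big(\tau\prod_iq_i(s_c),\ \sigma^2(s_c)\big)$. Then*

$$\sqrt N(\lambda_*-\lambda_c)\Rightarrow\max(\xi,0),\qquad\mathbb P(u_*^\otimes=\bar u^\otimes)\to\mathbb P(\xi>0).$$

*On the event $u_*^\otimes\ne\bar u^\otimes$, the alignments are $O_{\mathbb P}(N^{-1/2})$.*

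*Proof.* See Appendices A.7 and A.8.

### 3.6. Hyper-cubic tensors

If all $c_i=1/d$, then $\varrho=q_i(s_c)^2$ is the root in $(0,1)$ of

$$\frac{\varrho^2}{d(1-\varrho)}+\varrho+\log(1-\varrho)=0,\qquad\text{and}\qquad\beta_c^2=\frac{\varrho^{2-d}}{d(1-\varrho)},\qquad\lambda_c=\frac{\varrho+d(1-\varrho)}{\sqrt{d(1-\varrho)}}.$$

For $d=3$, this gives $\beta_c\approx1.2066$ and $\lambda_c\approx1.6570$, compared with $\beta_s\approx1.1547$ and $\lambda_s\approx1.6330$. At $\beta_c$ the alignments jump from $0$ to about $0.803$.

## 4. Optimality of the maximum likelihood estimator

In this section $x$ is uniform on $\mathcal M$. Let $\mathrm{mmse}_N(\beta)=\mathbb E\big|x^\otimes-\mathbb E[x^\otimes\mid T]\big|^2$. Put $Q(\beta)=\prod_iq_i(s(\beta))$ for $\beta>\beta_c$, and $Q(\beta)=0$ otherwise.

**Theorem 5.** *Under Assumption 1, for $\beta\ne\beta_c$, both $\mathrm{mmse}_N(\beta)$ and $\mathbb E|x^\otimes-Q(\beta)u_*^\otimes|^2$ converge to $1-Q(\beta)^2$. Consequently, every estimator $\hat u(T)\in\mathcal M$ satisfies $\limsup\mathbb E\langle\hat u^\otimes,x^\otimes\rangle\le Q(\beta)$, and $u_*$ attains this bound.*

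*Proof.* See Appendix A.9.

The ML threshold is thus also the information-theoretic threshold for estimating $x^\otimes$, as in the symmetric case [3]. Formulas for the minimal error are not new in themselves [13, 14, 15]. The point of Theorem 5 is that maximum likelihood attains it.

## 5. Discussion

We have proved uniqueness of the informative critical point within its window, and among all critical points with value above $\lambda_c+\varepsilon$. We do not claim uniqueness among all sequences satisfying Assumption 4 of [1], which was also conjectured there for large $\beta$. For values in $(\lambda_s,\lambda_c)$ we have $J<0$, and the expected number of weakly aligned critical points is exponentially large.

The fourth-moment universality suggested in [1] cannot hold for the ML estimator. If the entries satisfy $\mathbb P(|X_{1\dots1}|>y)\sim y^{-k}$ with $4<k<2d$, the largest entry has order $N^{d/k}\gg\sqrt N$, so $\lambda_*\to\infty$ in probability. The natural condition is a finite moment of order $2d$, as in the work of Sawhney and Sellke [18]. We do not treat non-Gaussian noise, ratios tending to zero, or the algorithmic threshold.

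## Appendix A. Proofs

### A.1. Proof of Lemma 2

Consider the map $(u,\lambda,W')\mapsto\lambda u^\otimes+W'$, where $W'\in V(u)$. The differential of $u\mapsto u^\otimes$ identifies the tangent space of $\mathcal M$ isometrically with $(\mathbb Ru^\otimes\oplus V)^\perp$.

Variations of $(\lambda,W')$ map isometrically onto $\mathbb Ru^\otimes\oplus V$. A variation $v$ of $u$ has tangential component $\lambda v-\Phi(W')v$, as one sees by differentiating the relations that define $V(u)$. The Jacobian is therefore $|\det(\lambda-\Phi(W'))|$.

The component of $\beta x^\otimes$ along $u^\otimes$ is $t$. Its tangential component has squared norm $\beta^2\sum_i(1-m_i^2)\prod_{j\ne i}m_j^2$. So the density of $T$ at $\lambda u^\otimes+W'$ equals

$$(N/2\pi)^{(N-d+1)/2}e^{-N\lambda^2/2}L_\beta(\lambda,m)$$

times the density of $W+\mu$ at $W'$. The area formula gives the result. ∎

### A.2. Proof of Lemma 3

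We use a comparison of Chevet type. For vectors $a,b,a',b'$,

$$|a\otimes b-a'\otimes b'|^2\le\big||b|a-|b'|a'\big|^2+\big||a|b-|a'|b'\big|^2 .$$

Indeed, the right side minus the left side is $(A-A')^2+2AA'(1-\omega_1)(1-\omega_2)$. Here $A=|a||b|$, $A'=|a'||b'|$, and $\omega_1,\omega_2$ are the cosines of the angles between $a,a'$ and between $b,b'$.

Let $g^{ij}\in\mathbb R^{n_i-1}$, $i\ne j$, be independent standard Gaussian vectors. Put $\xi_i(v)=N^{-1/2}\sum_{j\ne i}|v_j|g^{ij}$ and $b_i=\langle v_i,e_i\rangle$. The Sudakov–Fernique inequality gives

$$\mathbb E\lambda_{\max}(\Phi+\hat P)\le\mathbb E\max_{|v|=1}\Big[2\sum_i\langle\xi_i(v),v_i\rangle+b^\top Pb\Big].$$

We have $|\xi_i|^2=c_i(1-|v_i|^2)+o(1)$ and $\langle\xi_i,e_i\rangle=o(1)$, where the suprema over $v$ of the errors tend to zero in $L^1$. Since $c_i=\gamma_i(s+\gamma_i)$,

$$2\langle\xi_i,v_i\rangle\le\gamma_i(1-|v_i|^2)+(s+\gamma_i)(|v_i|^2-b_i^2)+o(1).$$

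Summing over $i$ and using the hypothesis on $P$ bounds the expectation by $\Lambda(s)+o(1)$. The largest eigenvalue is $\sqrt{2/N}$-Lipschitz in the underlying standard Gaussians, so concentration finishes the proof. ∎

### A.3. Proof of Lemma 4

*The mean.* Let $Z_k$ be the expected determinant when the blocks have sizes $k=(k_i)$. As in [19], only involutions contribute to its expansion. Hence $Z_k$ is a matching polynomial, and

$$\sum_kZ_k\prod_i\frac{z_i^{k_i}}{k_i!}=\exp\Big(\lambda\sum_iz_i-\frac1N\sum_{i<j}z_iz_j\Big).$$

Apply Cauchy's formula on the circles $z_i=N\gamma_ie^{\mathrm i\theta_i}$, and put $b_i=e^{\mathrm i\theta_i}-1$. Since $\gamma_i(\lambda-\sum_{j\ne i}\gamma_j)=c_i$,

$$Z_k=\prod_i\frac{k_i!}{(N\gamma_i)^{k_i}}\;e^{N(\lambda\sum_i\gamma_i-\sum_{i<j}\gamma_i\gamma_j)}\int_{[-\pi,\pi]^d}e^{N\mathcal E(\theta)+\mathrm i\sum_i(n_i-k_i)\theta_i}\frac{d\theta}{(2\pi)^d},$$

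where $\mathcal E(\theta)=\sum_ic_i(b_i-\mathrm i\theta_i)-\sum_{i<j}\gamma_i\gamma_jb_ib_j$.

Let $S=\operatorname{diag}(\gamma_i(s+2\gamma_i))-\gamma\gamma^\top$. Its diagonal entries are $c_i$. It is positive definite because $\Delta>0$, and $\det S=\Delta\prod_i\gamma_i(s+2\gamma_i)$. Since $\operatorname{Re}b_i=-|b_i|^2/2$,

$$\operatorname{Re}\mathcal E\le-\frac12\sum_{i,j}S_{ij}|b_i||b_j|\le-\alpha|\theta|^2,\qquad\mathcal E=-\frac12\theta^\top S\theta+O(|\theta|^3).$$

For $n_i-k_i\in\{1,2\}$, the integral is therefore $(1+o(1))(2\pi N)^{-d/2}(\det S)^{-1/2}$.

Take $k_i=n_i-1$. Stirling's formula gives $\operatorname{vol}(\mathbb S^{n-1})(n-1)!\sim\sqrt2(2\pi n/e)^{n/2}$. Thus $R_NZ\sim\sqrt N a(s)e^{NE}$, where by (5) and (6)

$$E=-\frac12+\frac12\sum_ic_i\log\frac{c_i}{\gamma_i^2}-\frac{\lambda^2}2+\lambda\sum_i\gamma_i-\sum_{i<j}\gamma_i\gamma_j=-J(s).$$

This proves (8).

Next expand $\det(\lambda-\Phi-\hat P)$ in the minors of $P$. Non-principal minors have coefficients of mean zero, since the law of $\Phi$ is invariant under changing the sign of any $e_i$. Lowering $k_i$ by one multiplies $Z_k$ by $(1+o(1))\gamma_i/c_i=(1+o(1))/(s+\gamma_i)$. Denoting principal submatrices by $P_A$, we get

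$$\mathbb Ew_P=\sum_{A\subset\{1,\dots,d\}}\det(-P_A)\prod_{i\in A}\frac1{s+\gamma_i}+o(1)=D+o(1).\tag{10}$$

*Concentration.* Fix $\kappa>0$ with $\lambda\ge\lambda_s+2\kappa$. Choose a smooth $f$, with bounded first and second derivatives, such that $f(y)\ge\log|\lambda-y|$ everywhere, with equality for $y\le\lambda-\kappa$. Put

$$Y=\operatorname{tr}f(\Phi),\qquad w=e^Y/Z.$$

The variable $Y$ is $C$-Lipschitz in the standard Gaussians, so $\|e^Y\|_{L^r}\le C_r\,\mathbb Ee^Y$ for every $r$. Since $\hat P$ has bounded trace norm,

$$|\det(\lambda-\Phi-\hat P)|\le e^{\operatorname{tr}f(\Phi+\hat P)}\le Ce^Y.$$

By Lemma 3 with $P=0$ and $s=s_0$, the event $\Phi\preceq\lambda-\kappa$ has overwhelming probability. On it, $\det(\lambda-\Phi)=e^Y$. Hence $Z\sim\mathbb Ee^Y$, all moments of $w$ and $w_P$ are bounded, and $w-w_0\to0$ in $L^2$.

Let $U$ have columns $e_i$. On the same event, $w_P=w\det(\mathrm I_d+PU^\top f'(\Phi)U)$. The entries of $U^\top f'(\Phi)U$ are bounded and $CN^{-1/2}$-Lipschitz. The last determinant is therefore within $o(1)$, in $L^2$, of a deterministic number. By (10), that number is $D+o(1)$. This proves (9). ∎

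### A.4. Proof of Theorem 1

The point $u$ is a global maximizer of $\lambda u^\otimes+W'$ exactly when $W'$ belongs to the convex set

$$\mathcal C_\lambda=\{W'\in V:\ \|\lambda u^\otimes+W'\|\le\lambda\}.$$

On this set $\Phi(W')\preceq\lambda$, by the second-order condition. By Lemma 2 and uniqueness of $u_*^\otimes$,

$$p_\beta(\lambda,m)=R_N(\lambda)\,\varphi(m)\,L_\beta(\lambda,m)\;\mathbb E\big[\det(\lambda-\Phi(W+\mu))\,\mathbf 1_{\mathcal C_\lambda}(W+\mu)\big].\tag{11}$$

The determinant is log-concave on positive semidefinite matrices. So the integrand is log-concave in $(W,\mu)$.

Let $\mathcal G$ be generated by the $d$ maps that fix $u^{(i)}$ and act as $-1$ on $(u^{(i)})^\perp$. These maps preserve $\mathcal C_\lambda$ and conjugate $\Phi(\cdot)$ by sign matrices. The only tensors fixed by $\mathcal G$ are the multiples of $u^\otimes$, so no nonzero element of $V$ is fixed.

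By Lemma 1, the expectation in (11) is at most its value at $\mu=0$. That value is $p(\lambda)/R_N(\lambda)$, by (11) at $\beta=0$. ∎

### A.5. The exponent

For $\lambda=\Lambda(s)$ with $s>s_0$, put $\mathcal J(\lambda)=J(s)$. By (6), $\mathcal J'=s$ and $\mathcal J''=1/\Delta$. For $\lambda\ge0$, put

$$I(\lambda)=\max_{t\ge0}\,\big(\lambda t-G(t)\big).$$

Since $G'=\Lambda$ decreases and then increases, the only possible maximizers are $t=0$ and the root $s>s_0$ of $\Lambda(s)=\lambda$. Their values are $0$ and $J(s)$. Thus $I=0$ on $[0,\lambda_c]$ and $I=\mathcal J$ on $[\lambda_c,\infty)$. A positive $t$ is a maximizer exactly when $t\ge s_c$ and $\lambda=\Lambda(t)$.

The exponent of $\varphi L_\beta$ is

$$\Xi=\frac1N\log L_\beta(\lambda,m)+\frac12\sum_ic_i\log(1-m_i^2).$$

When $t=\beta\chi(m)>0$, it can be written as

$$\Xi=\lambda t-G(t)-\sum_i\psi_i(t,m_i),\qquad\psi_i(t,m)=\frac{t^2(m^{-2}-1)-c_i\log(1-m^2)}2-\int_0^t\gamma_i .\tag{12}$$

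The function $\psi_i$ is strictly convex in $m^2$. By (5), its minimum is $0$, attained at $m^2=q_i(t)^2$. When $t\le0$, we have $\Xi\le\frac12\sum_ic_i\log(1-m_i^2)$.

It follows that $\Xi\le I(\lambda)$. Equality holds exactly on the set $\mathcal Z$ of triples $(\beta,\lambda,m)$ of one of two types:

- **(A)** $m=0$ and $\lambda\le\lambda_c$;
- **(B)** $\beta=B(s)$, $\lambda=\Lambda(s)$, $|m_i|=q_i(s)$ and $\chi(m)>0$, for some $s\ge s_c$.

Let $\beta$ and $\lambda$ be bounded. Then $L_\beta\le e^{CN}$, so $\varphi L_\beta\le e^{NI(\lambda)-N}$ whenever some $1-m_i^2$ is below a small constant. Compactness on the remaining region gives, for each $\varepsilon>0$,

$$\varphi L_\beta\le e^{NI(\lambda)-\alpha N}\quad\text{at distance at least }\varepsilon\text{ from }\mathcal Z.\tag{13}$$

Moreover, since $d\ge3$, there is $\delta>0$ such that

$$L_\beta\le e^{CN|m|^d},\qquad\int_{|m|\le\delta}|m|^d\,\varphi(m)\,e^{CN|m|^d}dm\le C'N^{-d/2}.\tag{14}$$

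**Lemma 5.** *Let $\beta$ be bounded and $\varepsilon>0$. With overwhelming probability, $(\beta,\lambda_*,m_*)$ is within $\varepsilon$ of $\mathcal Z$. So is $(\beta,\lambda,m)$ for every critical point with $\lambda\ge\lambda_c$.*

*Proof.* We may restrict to $\lambda\le C$. For $\lambda\ge\lambda_c$, Lemmas 2 and 4 bound the expected density of critical points by $C\sqrt Ne^{-NI(\lambda)}\varphi L_\beta$. Now apply (13). For the maximizer with $\lambda_*\le\lambda_c$, use Theorem 1, (13) and $\int p\le1$. ∎

We next expand near the informative point. Fix $s>s_0$. Regard $(\lambda,t,m)$ as independent variables near $(\Lambda(s),s,q(s))$, with $\beta=t/\chi(m)$. Put

$$\ell=\lambda-\Lambda(s),\qquad h=t-s,\qquad\eta_i=\log(m_i/q_i(s)).$$

At the center, (7) gives $P_{ij}=\sqrt{\gamma_i\gamma_j}$ for $i\ne j$. Therefore

$$\operatorname{diag}(s+\gamma_i)-P=\operatorname{diag}(s+2\gamma_i)-\sqrt\gamma\sqrt\gamma^\top\succ0,\qquad D=\Delta\prod_i\frac{s+2\gamma_i}{s+\gamma_i}.\tag{15}$$

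By (8) and (12),

$$2^{d-1}\rho_N\,\varphi\,L_\beta\,D\,\prod_im_i=\Big(\frac N{2\pi}\Big)^{(d+1)/2}\mathcal A\,e^{-N\Psi},\qquad\Psi=\mathcal J(\lambda)-\lambda t+G(t)+\sum_i\psi_i .\tag{16}$$

The prefactor $\mathcal A$ is bounded. As $N\to\infty$ and $(\ell,h,\eta)\to0$, it tends to

$$2^{d-1}\sqrt{2\pi}\,a(s)\,D\prod_i\frac{q_i\sqrt{c_i}}{(1-q_i^2)^{3/2}}=\sqrt{\frac\Delta{\prod_i\nu_i}} .$$

At the center, the second derivative of $\psi_i$ in $\eta_i$ is $2s^2/q_i^2+2c_iq_i^2/(1-q_i^2)^2=1/\nu_i$. Also $\psi_i$ and its gradient vanish along $m_i=q_i(t)$, and $sq_i'/q_i=r_i$. Hence

$$\Psi=\frac{(\ell-\Delta h)^2}{2\Delta}+\sum_i\frac{(\eta_i-r_ih/s)^2}{2\nu_i}+O\big(|(\ell,h,\eta)|^3\big).\tag{17}$$

Laplace's method on a small fixed neighborhood gives two conclusions, both locally uniform in $s$.

**(L1)** Fix $\beta=B(s)$, so that $h=s\sum_j\eta_j+O(|\eta|^2)$. The linear map

$$\zeta_0=\ell-\Delta s\sum_j\eta_j,\qquad\zeta_i=\eta_i-r_i\sum_j\eta_j$$

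has determinant $\Delta$, and the quadratic part of $\Psi$ is $\zeta_0^2/(2\Delta)+\sum_i\zeta_i^2/(2\nu_i)$. Thus the measure $2^{d-1}\rho_N\varphi L_\beta D\,d\lambda\,dm$ has mass tending to $1$. Its mass outside any smaller fixed neighborhood is exponentially small. Under it, $\sqrt N(\zeta_0,\dots,\zeta_d)$ converges to independent centered Gaussians with variances $\Delta,\nu_1,\dots,\nu_d$.

**(L2)** Fix $\lambda=\Lambda(s)$, so that $\ell=0$. Then $\int2^{d-1}\rho_N\varphi L_\beta D\,dt\,dm\to1$.

### A.6. Proof of Theorem 2

We show that the expected number of critical points in the window tends to one, and then prove existence by continuation in $\beta$. The use of such a count to prove uniqueness comes from work on topological trivialization [20, 21].

Choose $\beta_1>\max(\beta,\beta_c,\lambda_c+2)$. For $b\in[\beta,\beta_1]$, let $T_b=b\,x^\otimes+X/\sqrt N$. Choose $\varepsilon$ small, uniformly in $b$.

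By Lemmas 2 and 4, the expected density of critical points of $T_b$ in $\mathcal U_\varepsilon(b)$ is

$$2^{d-1}\rho_N\varphi L_b\,\mathbb E|w_P|=(1+o(1))\,2^{d-1}\rho_N\varphi L_bD .$$

By (L1), their number $\mathcal N_b$ satisfies $\mathbb E\mathcal N_b\to1$. With overwhelming probability, none of them lies outside any given smaller window.

By (15) and continuity, for $\varepsilon$ small there are $s'<s(b)$ and $\kappa>0$ such that, throughout $\mathcal U_\varepsilon(b)$,

$$P\preceq\operatorname{diag}(s'+\gamma_i(s')),\qquad\lambda\ge\Lambda(s')+2\kappa .$$

Lemma 3, (9) and the Cauchy–Schwarz inequality show that $\mathbb E[|w_P|\mathbf 1\{\Phi+\hat P-\lambda\not\preceq-\kappa\}]$ is exponentially small. So, for each $b$, the following has overwhelming probability:

$$\text{every critical point of }T_b\text{ in }\mathcal U_\varepsilon(b)\text{ lies in }\mathcal U_{\varepsilon/2}(b)\text{ and has Hessian}\preceq-\kappa.\tag{18}$$

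At $b=\beta_1$, we have $\|T_b\|\ge T_b(x)>\lambda_c+1$ with overwhelming probability. By Lemma 5, a sign change of the global maximizer then lies in $\mathcal U_\varepsilon(\beta_1)$.

Now work on the event $\|X\|\le C\sqrt N$. The first three derivatives of $T_b$ along unit-speed geodesics are bounded independently of $N$. Let $u$ be a critical point as in (18). For a small constant $r$, we have $T_b\le T_b(u)-\kappa r^2/4$ on the geodesic sphere of radius $r$ about $u$.

Also $|T_b-T_{b'}|\le|b-b'|$ on $\mathcal M$. If $|b-b'|<\kappa r^2/8$, then $T_{b'}$ has a local maximum inside that sphere. If $r$ and $|b-b'|$ are small enough relative to $\varepsilon$, this maximum lies in $\mathcal U_\varepsilon(b')$.

Apply this step along a grid from $\beta_1$ down to $\beta$, using (18) at each grid point. The number of steps does not depend on $N$. Hence $\mathcal N_\beta\ge1$ with overwhelming probability.

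Together with $\mathbb E\mathcal N_\beta\to1$, this gives $\mathbb E|\mathcal N_\beta-1|\to0$. So the point is unique with probability tending to one, and the law of $(\bar\lambda,\bar m)$ is within $o(1)$ in total variation of the measure in (L1). Inverting the linear map in (L1) gives the central limit theorem, with

$$\sigma^2=\Delta+s^2\sum_i\nu_i=1-\frac12\sum_i(1-q_i^2).$$

Almost sure convergence follows from the exponential bounds and the Borel–Cantelli lemma. ∎

### A.7. Proof of the Gumbel law at $\beta=0$

Put $T_0=X/\sqrt N$ and

$$\lambda_y=\lambda_c+\frac{y-\frac12\log N+\log(a(s_c)/s_c)}{Ns_c},\qquad F_N(y)=\mathbb P(\|T_0\|\le\lambda_y).$$

By (8), $\rho_N(\lambda_y)\sim Ns_ce^{-y}$. By (11) and (9),

$$\theta_N(y):=\frac{p(\lambda_y)}{\rho_N(\lambda_y)}=\mathbb E\big[w_0\mathbf 1_{\mathcal C_{\lambda_y}}(W)\big]\in[0,C].$$

Convexity gives $\mathcal J(\lambda)\ge s_c(\lambda-\lambda_c)$. Hence

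$$F_N'(y)=e^{-y}\theta_N(y)+o(1),\qquad1-F_N(y)\le Ce^{-y}+o(1),\tag{19}$$

where the first relation is locally uniform. We show that $\theta_N$ is asymptotically equal to $F_N$.

**Step 1: $\theta_N(y)\le F_N(y+\varepsilon)+o(1)$ for each $\varepsilon>0$.**

Take $u$ uniform and independent of $X$. Let $\lambda=\lambda_y$, let $v$ maximize $T_0$, and put $\omega_j=\langle u^{(j)},v^{(j)}\rangle$. Then

$$T_0(v)-W(v)=\sum_iT_0(u^{(1)},\dots,v^{(i)},\dots,u^{(d)})\prod_{j\ne i}\omega_j-(d-1)\,T_0(u)\prod_j\omega_j .$$

Each $\omega_j$ is $O_{\mathbb P}(N^{-1/2})$. So is each contraction in this formula, since it is linear in an independent uniform vector with coefficient of norm at most $\|T_0\|$. Thus

$$(\lambda u^\otimes+W)(v)=\|T_0\|+O_{\mathbb P}(N^{-d/2}),$$

and the error is $o_{\mathbb P}(1/N)$. With $w=e^Y/Z$ as in A.3, which is bounded in $L^2$, we obtain

$$\theta_N(y)\le\mathbb E\big[w\,\mathbf 1\{\|T_0\|\le\lambda_{y+\varepsilon}\}\big]+o(1).$$

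It remains to show that $\mathbb E[w\mid X]\to1$ in $L^2$. Write $Y_u$ and $w_u$ to display the dependence on $u$. The gradient with respect to $X$ is

$$\nabla Y_u=\frac2{\sqrt N}\sum_{i<j}A^{ij}\otimes\bigotimes_{l\ne i,j}u^{(l)},$$

where the $A^{ij}$ are the blocks of $f'(\Phi)$ and have bounded operator norm.

Pair this with $\nabla Y_{u'}$, evaluated at any other tensor. Terms with different pairs $\{i,j\}$ contribute $O(1/N)$. Terms with the same pair contribute at most $C\prod_{l\ne i,j}|\langle u^{(l)},u'^{(l)}\rangle|$, and this product is nonempty because $d\ge3$. Since $\nabla w_u=w_u\nabla Y_u$, the covariance identity gives

$$|\operatorname{Cov}(w_u,w_{u'})|\le C\Big(N^{-1}+\max_l|\langle u^{(l)},u'^{(l)}\rangle|\Big).$$

Averaging over independent uniform $u,u'$ shows that $\operatorname{Var}\mathbb E[w\mid X]\to0$. As $\mathbb Ew\to1$, Step 1 follows.

**Step 2: $F_N(y)\le\varepsilon^{-1}\int_y^{y+\varepsilon}\theta_N+o(1)$ for each $\varepsilon>0$.**

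We add a spike and integrate over its strength. For fixed $X$, the function $M(\beta)=\|\beta x^\otimes+T_0\|$ is Lipschitz, and $M'(\beta)=\chi(m_*)$ almost everywhere.

Let $A=[\lambda_y,\lambda_{y+\varepsilon}]$ and $\beta_1=\lambda_c+\beta_c+1$. With overwhelming probability, $M(\beta_1)>\lambda_{y+\varepsilon}$. If also $M(0)\le\lambda_y$, then $\int_0^{\beta_1}M'\mathbf 1\{M\in A\}\,d\beta=|A|$. Taking expectations,

$$F_N(y)\le\frac1{|A|}\int_Ad\lambda\int_0^{\beta_1}d\beta\int\chi(m)_+\,p_\beta(\lambda,m)\,dm+o(1).\tag{20}$$

For $\lambda\in A$, we have $p(\lambda)\le CN$. We split the inner double integral into three parts.

- On $|m|\le\delta$, Theorem 1 and (14) give a contribution $O(N^{1-d/2})=o(1)$.
- Away from $m=0$ and from the points of type (B) with $s=s_c$, Theorem 1 and (13) give an exponentially small contribution.
- There remain small neighborhoods of these $2^{d-1}$ points. They differ only by signs, and $D>0$ on them.

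On these neighborhoods we sharpen Theorem 1. By (9), and since $\Phi\preceq\lambda$ with overwhelming probability,

$$\mathbb E\big[w_P\mathbf 1_{\mathcal C_\lambda}(W+\mu)\big]=D\,\mathbb E\big[w_0\,\mathbf 1\{\Phi(W)\preceq\lambda\}\,\mathbf 1_{\mathcal C_\lambda}(W+\mu)\big]+o(1).$$

The integrand on the right is again log-concave in $(W,\mu)$ and invariant under $\mathcal G$. By Lemma 1, its expectation is at most $p(\lambda)/\rho_N(\lambda)$. Hence (11) gives

$$p_\beta(\lambda,m)\le\rho_N\,\varphi\,L_\beta\,D\,\Big(\frac{p(\lambda)}{\rho_N(\lambda)}+o(1)\Big).$$

At fixed $m$, we have $\chi(m)\,d\beta=dt$. By (L2), these neighborhoods contribute at most $p(\lambda)/\rho_N(\lambda)+o(1)$ in total, uniformly on $A$. Substitution in (20) proves Step 2.

**Conclusion.** By (19), every subsequence of $F_N$ has a further subsequence converging locally uniformly. Its limit $F$ is continuous, with $F(+\infty)=1$. The two steps give

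$$\varepsilon e^{-y-\varepsilon}F(y)\le F(y+\varepsilon)-F(y)\le\varepsilon e^{-y}F(y+2\varepsilon).$$

Thus $F'=e^{-y}F$, and $F(y)=\exp(-e^{-y})$. ∎

### A.8. Proofs of Theorems 3 and 4

By Theorem 1 and (14), for bounded $\beta$,

$$\int_{\lambda\le C,\ |m|\le\delta}(p_\beta-p\varphi)_+\le\int_{|m|\le\delta}\varphi(m)\big(e^{CN|m|^d}-1\big)dm=O(N^{1-d/2}).\tag{21}$$

*The case $\beta<\beta_c$.* Only points of type (A) are relevant in Lemma 5. So $m_*\to0$ almost surely, and the region in (21) has overwhelming probability. This proves the total variation bound. Theorem 4(i) then follows from A.7 and the product form of $p\varphi$. In particular $\lambda_*\to\lambda_c$ in probability. Since $\lambda_*$ is $N^{-1/2}$-Lipschitz in $X$, concentration makes the convergence almost sure.

*The case $\beta>\beta_c$.* By Theorem 2, $\lambda_*\ge\bar\lambda>\lambda_c+\varepsilon$ with overwhelming probability, for some $\varepsilon>0$. Lemma 5 then places a sign change of $u_*$ in any prescribed window. This gives (4). Uniqueness in Theorem 2 gives $u_*^\otimes=\bar u^\otimes$ with probability tending to one.

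Lemma 5 and Theorem 2 also give the last assertion of Theorem 3, for every $\beta$.

*The case $\beta=\beta_c+\tau/\sqrt N$.* By (6), $\frac d{d\beta}\Lambda(s(\beta))=s/\beta=\prod_iq_i$. Theorem 2 therefore gives $\sqrt N(\bar\lambda-\lambda_c)\Rightarrow\xi$.

By Lemma 5, with probability tending to one, either $u_*^\otimes=\bar u^\otimes$ or $|m_*|\le\delta$. In the second case, (21) and A.7 give $m_*=O_{\mathbb P}(N^{-1/2})$ and $\lambda_*=\lambda_c+o_{\mathbb P}(N^{-1/2})$.

In either case $\lambda_*\ge\bar\lambda$. Evaluating $T$ at the maximizer $v$ of $T_0$, which is uniformly distributed, also gives

$$\lambda_*\ge\|T_0\|+\beta\langle v^\otimes,x^\otimes\rangle=\lambda_c+o_{\mathbb P}(N^{-1/2}).$$

Hence $\lambda_*=\max(\bar\lambda,\lambda_c)+o_{\mathbb P}(N^{-1/2})$. Since $\xi$ has no atom at zero, the events $\{u_*^\otimes=\bar u^\otimes\}$ and $\{\bar\lambda>\lambda_c\}$ differ by an event of vanishing probability. This proves Theorem 4(ii). ∎

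### A.9. Proof of Theorem 5

We use an area argument in the spirit of [22]. Put $e(b)=1-Q(b)^2$. By Theorem 3, for $b\ne\beta_c$, the estimator $Q(b)u_*^\otimes$ has mean squared error tending to $e(b)$. Thus

$$\limsup\mathrm{mmse}_N(b)\le e(b).\tag{22}$$

Let $\beta>\beta_c$ and $s=s(\beta)$. By the I-MMSE formula [23], the mutual information between $x$ and $T$ is

$$\mathcal I_N=N\int_0^\beta b\,\mathrm{mmse}_N(b)\,db .$$

Consider the event that $|m_{*,i}|\ge q_i-\varepsilon$ for all $i$. Its probability tends to one under the joint law of $(x,T)$. Under the product of the marginals, it is at most $e^{o(N)}\prod_i(1-(q_i-\varepsilon)^2)^{n_i/2}$. The data processing inequality, followed by $\varepsilon\to0$, gives

$$\liminf\frac{\mathcal I_N}N\ge-\frac12\sum_ic_i\log(1-q_i^2).$$

By (6), $\frac d{db}J(s(b))=bQ(b)^2$ for $b>\beta_c$. Since $J(s_c)=0$, we get $\int_0^\beta b\,e(b)\,db=\beta^2/2-J(s)$. Using (6) once more,

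$$\limsup\int_0^\beta b\,\big(e(b)-\mathrm{mmse}_N(b)\big)\,db\le\frac{\beta^2-s\Lambda(s)}2 .\tag{23}$$

Now $\beta^2=s^2\prod_i(1+\gamma_i/s)$ and $\gamma_i\le c_i/s$. So the right side of (23) is $O(s^{-2})$, which tends to zero as $\beta\to\infty$.

By (22) and dominated convergence, the integral of the negative part in (23) tends to zero. Letting $\beta\to\infty$ therefore shows that $\mathrm{mmse}_N\to e$ in $L^1_{\rm loc}(0,\infty)$. Each $\mathrm{mmse}_N$ is nonincreasing, so the convergence holds at every positive continuity point of $e$. It is trivial at $0$.

Finally, the Cauchy–Schwarz inequality gives $\mathbb E\langle\hat u^\otimes,x^\otimes\rangle\le\sqrt{1-\mathrm{mmse}_N(\beta)}$, and Theorem 3 shows that $u_*$ attains the limit. ∎
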